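# Kähler-like threefolds and a question of Yang and Zheng

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zheng asked for the classification of compact non-Kähler Hermitian threefolds whose Chern or Levi-Civita curvature has the Kähler symmetries, especially for Calabi–Yau threefolds. We settle the Calabi–Yau case for both connections, and the Levi-Civita case for all compact threefolds. The proofs use the torsion Lie algebra of Lin and Ren and assume no sign of the curvature.

## 1. Introduction

All manifolds are connected. A Hermitian metric is *Chern–Kähler-like* (CKL) if its Chern curvature satisfies $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}$. It is *Gray–Kähler-like* (GKL) if its Riemannian curvature operators commute with $J$. Yang and Zheng [YZ, §1] posed the following problem:

> classify all compact three dimensional non-Kähler Hermitian manifolds that are Kähler-like or G-Kähler-like, especially for Calabi-Yau threefolds (namely those with trivial canonical bundle and finite fundamental group).

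We use "Calabi–Yau" in their sense.

### Previous results

Compact CKL and GKL metrics are balanced [YZ, Theorem 1.3]. The classification results known to me all impose a further condition on the metric.

* **Flatness.** Boothby [Bo] treated the Chern connection. Khan, Yang and Zheng [KYZ] treated the Levi-Civita connection on threefolds.
* **Invariance.** Angella, Otal, Ugarte and Villacampa [AOUV] treated solvmanifolds of complex dimension three with an invariant holomorphic volume form. Zhao and Zheng [ZZ] treated nilmanifolds.
* **Parallel torsion.** Ni [Ni] found a normal form for metrics with Chern-parallel torsion. It includes holomorphic extensions of hyperkähler manifolds.
* **Positivity.** Lin and Ren [LR] proved that compact CKL metrics with strongly quasi-positive holomorphic sectional curvature are Kähler.

### Two constructions

**Elliptic bundles** (compare [Fo], [GP]). Take a K3 surface of Picard number 20 and contract a possibly empty set of disjoint $A_n$-chains of $(-2)$-curves. Call the resulting projective orbifold $S$, and assume that $S_{\rm reg}$ is simply connected.

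The periods of the holomorphic 2-form $\sigma$ over $H_2(S_{\rm reg},\mathbb Z)$ form a lattice $\Lambda\subset\mathbb C$. Put $E=\mathbb C/\Lambda$. By Weil's integrality theorem, there is a unique principal $E$-bundle $\pi:P\to S_{\rm reg}$ with a connection form $\phi$ such that $d\phi=\pi^*\sigma$. Locally $\phi=dt+\alpha$, where $\alpha$ is a holomorphic primitive of $\sigma$. These charts make $P$ a complex manifold and $\phi$ holomorphic.

Near a singular point $p$, write $S=\mathbb B/G_p$ with $\mathbb B$ a ball, and choose $\alpha$ to be $G_p$-invariant. The flat connection $\phi-\alpha$ has a holonomy homomorphism $G_p\to E$. Call $S$ *admissible* if all these homomorphisms are injective. Gluing in the manifolds $(\mathbb B\times E)/G_p$ then gives a compact threefold $\pi:M_S\to S$. Every smooth $S$ is admissible.

**Twistor products** ([Ca], [Gr], [Fe]). Let $N$ be a hyperkähler 4-manifold, with its sphere $\mathbb P^1$ of parallel complex structures. Let $B$ be a Riemann surface with a conformal metric, and let $f:B\to\mathbb P^1$ be holomorphic. Write $B\times_fN$ for the Riemannian product with the complex structure $J_B\oplus f(z)$ at $(z,x)$.

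### New results

The constructions are of known type. What is new is that they give all the examples in the following theorems.

**Theorem A.** *A Calabi–Yau threefold with a non-Kähler Hermitian metric is CKL if and only if its universal cover is $M_S$ for an admissible $S$, with metric*
$$\omega=\pi^*\omega_S+a\,i\phi\wedge\bar\phi. \tag{1}$$
*Here $\omega_S$ is any orbifold Kähler form and $a>0$ is a constant. Every $M_S$ is a simply connected Calabi–Yau threefold admitting no Kähler metric, and $M_S$ determines $S$.*

By [SI] there are countably infinitely many K3 surfaces of Picard number 20. Hence there are countably infinitely many threefolds $M_S$.

**Theorem B.** *A compact non-Kähler Hermitian threefold is GKL if and only if its universal cover is holomorphically isometric to some $B\times_fN$, where $f$ is nonconstant and $N$ is flat $\mathbb R^4$ or a K3 surface. Every GKL metric on a Calabi–Yau threefold is Kähler.*

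Theorem A follows from a trichotomy that holds for any fundamental group.

**Theorem C.** *Let $M$ be a compact threefold with trivial canonical bundle and a non-Kähler CKL metric. The torsion algebra at a general point is one of the following.*

1. *The Heisenberg algebra. On an étale cover of degree at most two, an elliptic curve then acts locally freely. The quotient $S$ is a Kähler orbifold with $A_n$ singularities and a nowhere vanishing holomorphic 2-form $\sigma$. The metric has the form (1), where $\phi$ is a holomorphic connection form with $d\phi=\pi^*\sigma$.*
2. *The solvable non-nilpotent unimodular algebra $\mathfrak{sol}$. An étale cover of degree at most two then carries a nonzero closed holomorphic 1-form.*
3. *The algebra $\mathfrak{sl}_2(\mathbb C)$. Then $M$ carries a holomorphic Riemannian metric.*

We do not classify CKL threefolds outside the Calabi–Yau class. Section 7 shows that new phenomena occur there.

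**Method.** From [LR] we take three ideas: the torsion is a Lie bracket, its Killing form is a holomorphic symmetric differential, and Stokes' theorem can be applied to a root of that differential. Lin and Ren use positive curvature to make the Killing form vanish. We use the fundamental group instead. The main difficulty is that simply connected manifolds can carry symmetric differentials of rank one [BO]. Section 4 overcomes it.

## 2. Preliminaries

Write $\omega=i\,g_{j\bar k}dz^j\wedge d\bar z^k$. Let $\nabla$ be the Chern connection and $T$ its torsion, so that
$$T^k_{ij}\,g_{k\bar l}=\partial_ig_{j\bar l}-\partial_jg_{i\bar l}.$$
The metric is balanced, meaning $d\omega^2=0$, exactly when $\sum_iT^i_{ij}=0$. By [YZ] this holds for all the metrics considered below.

Given a nonzero $(3,0)$-form $\Omega$, define a contravariant 2-tensor $C$ by
$$\xi\circ T=\iota_{C\xi}\Omega\qquad\text{for all $(1,0)$-covectors }\xi .$$
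In a basis of $\Omega$-volume one, $T^k_{ij}=\epsilon_{ijm}C^{mk}$. So balancedness says that $C$ is symmetric.

Diagonalizing $C$ at a point gives $T(e_2,e_3)=c_1e_1$ and its cyclic permutations. Thus $T$ is a Lie bracket, as observed in [LR], and its Killing form is $-2\operatorname{adj}C$. The algebra is abelian, Heisenberg, $\mathfrak{sol}$ or $\mathfrak{sl}_2$ according as $C$ has rank $0,1,2$ or $3$. This encoding of the torsion is also used in [CZ].

We put $|\Omega|=|\Omega(e_1,e_2,e_3)|$ for a unitary frame.

**Lemma 1.** *Let $Z$ be a proper analytic subset of a compact complex threefold $M$. On $M\setminus Z$, let $\Xi$ be a smooth, bounded, closed, semipositive $(2,2)$-form, and let $u\ge0$ be smooth and bounded. If $i\partial\bar\partial u\wedge\Xi\ge0$, then $i\partial u\wedge\bar\partial u\wedge\Xi=0$.*

*Proof.* The set $Z$ has zero capacity. So there are cutoffs $\chi_j\to1$, compactly supported in $M\setminus Z$, with $\int|d\chi_j|^2\to0$. Integrate by parts in $\int\chi_j^2u\,i\partial\bar\partial u\wedge\Xi\ge0$ and apply Cauchy–Schwarz:
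$$\int\chi_j^2\,i\partial u\wedge\bar\partial u\wedge\Xi\le4\int u^2\,i\partial\chi_j\wedge\bar\partial\chi_j\wedge\Xi\longrightarrow0.\qquad\square$$

From here to the end of Section 4, the metric is CKL and $\Omega$ is a global nowhere vanishing holomorphic 3-form. The first Bianchi identity shows that CKL is equivalent to $\bar\partial T=0$. So $C$ is holomorphic.

In any holomorphic coordinates, put $\theta_l=g_{j\bar l}dz^j$ and $\tau^k=dz^k\circ T$. The formula for $T$ reads
$$\partial\theta_l=\theta_l\circ T,\qquad\text{and hence}\qquad\partial(\theta_l\circ T)=0. \tag{2}$$
It also gives
$$\partial\omega=i\sum_k\tau^k\wedge\overline{\theta_k},\qquad \Sigma:=i\partial\bar\partial\omega=g_{k\bar l}\,\tau^k\wedge\overline{\tau^l}. \tag{3}$$
The form $\Sigma$ is closed and semipositive.

The function $\det C$, computed with respect to $\Omega$, is holomorphic and hence constant. If $C$ has rank three somewhere, then $C^{-1}$ is a holomorphic Riemannian metric. This proves Theorem C(3).

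## 3. The Heisenberg case

Suppose that $C$ has generic rank one. On $M^\circ=\{C\ne0\}$ write $C=e\otimes e$, where the local holomorphic vector field $e$ is unique up to sign. Then $T=\iota_e\Omega\otimes e$.

**Step 1: $|e|$ is constant along $e$.** Choose coordinates $(t,x,y)$ with $e=\partial_t$, and write $\Omega=\varrho\,dt\wedge dx\wedge dy$. The second equation of (2) becomes
$$\partial_t(\varrho\, g_{t\bar l})=0. \tag{4}$$
Put $u=|e|^2=g_{t\bar t}$. Then $\partial_t\log u=-\varrho_t/\varrho$ is holomorphic, so $u_{t\bar t}=|u_t|^2/u\ge0$.

Since $\Sigma=u\,\iota_e\Omega\wedge\overline{\iota_e\Omega}$, Lemma 1 with $\Xi=\Sigma$ gives $u_t=0$. By (4), $\varrho_t=0$ and $\partial_tg_{t\bar l}=0$.

**Step 2: $|\Omega|$ is constant along $e$.** Since $T(e,\cdot)=0$, we have $\partial_tg_{j\bar l}=\partial_jg_{t\bar l}$. Hence $\partial_t^2g_{j\bar l}=0$. One row of the matrix $g$ is therefore killed by $\partial_t$, and the other two by $\partial_t^2$. It follows that $w=|\Omega|^{-2}=\det g/|\varrho|^2$ satisfies $\partial_t^3w=0$.

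On a double cover of $M^\circ$, the field $e$ is globally defined. Its flow preserves the compact level sets of $u$, so it is complete.

Along a complex orbit, $w$ is a bounded real function on $\mathbb C$ with $\partial_t^3w=\partial_{\bar t}^3w=0$. All its derivatives of order five vanish. So it is a bounded polynomial, and hence constant.

**Step 3: $C$ is parallel.** For a CKL metric, the first and second Chern–Ricci forms agree, and both equal $i\partial\bar\partial\log|\Omega|^2$. Step 2 gives $\operatorname{Ric}(e,\bar e)=0$. Bochner's formula is then
$$g^{j\bar k}\partial_j\partial_{\bar k}|C|^2=|\nabla C|^2-2|e|^2\operatorname{Ric}(e,\bar e)=|\nabla C|^2 .$$
This holds on all of $M$ by continuity. The maximum principle gives $\nabla C=0$.

**Step 4: the fibration.** Pass to an étale cover of degree at most two on which $e$ is a global parallel field. Put $a=|e|^2$ and $\phi=a^{-1}\langle\cdot,e\rangle$. The form $\phi$ is parallel, hence holomorphic, and
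$$d\phi=\phi\circ T=\iota_e\Omega .$$
By (3), $\partial\omega=ia\,d\phi\wedge\bar\phi$. So $\omega_0=\omega-a\,i\phi\wedge\bar\phi$ is closed and semipositive, with kernel $\mathbb Ce$. The flow of $e$ preserves $\phi$ and $\omega_0$, so it is isometric.

Let $E$ be the closure of this flow in the compact group of holomorphic isometries. Let $X$ be the $(1,0)$-part of an element of $\operatorname{Lie}E$. The holomorphic function $\phi(X)$ is constant and $E$ preserves $\phi$, so $\iota_Xd\phi=0$. Hence $X=\phi(X)e$. Thus $E$ is an elliptic curve, acting locally freely.

The forms $\omega_0$ and $d\phi$ descend to forms $\omega_S$ and $\sigma$ on the orbifold $S=M/E$. Each stabilizer is abelian and acts faithfully on $\ker\phi$ through $SU(2)$, so it is cyclic. This proves Theorem C(1). $\square$

## 4. The solvable case

Suppose that $C$ has generic rank two. Let $q=-\operatorname{adj}C$, which is half the Killing form. Put $Z=\{q=0\}$ and $M^\circ=M\setminus Z$. Locally on $M^\circ$ there are independent holomorphic vector fields $e_\pm$ with
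$$C=e_+\otimes e_-+e_-\otimes e_+,\qquad \nu=\Omega(e_+,e_-,\cdot),\qquad q=\nu\otimes\nu .$$
The form $\nu$ is defined up to sign. Since $C\nu=0$, we have $\nu\wedge\tau^k=0$. By (3),
$$\nu\wedge\partial\omega=0. \tag{5}$$

We will prove that $\nu$ is closed and that $q$ vanishes to even order along every divisor.

### Step 1: $\nu$ is closed

This is a case of the root-cover argument of [LR]. Let $p:Y\to M$ be obtained by resolving the compact analytic space $\{\xi\in T^*M:\xi\otimes\xi=q\}$, equivariantly for $\xi\mapsto-\xi$. On $Y$, the form $\nu$ is the globally defined tautological holomorphic 1-form.

By (5) and bidegree,
$$d(\nu\wedge d\bar\nu\wedge p^*\omega)=d\nu\wedge d\bar\nu\wedge p^*\omega .$$
Over $M^\circ$, the right side is $|d\nu|^2$ times the volume form. Stokes' theorem gives $d\nu=0$. Thus $\ker\nu$ defines a foliation.

On $Y$, the form $\nu$ vanishes at every point of $p^{-1}(Z)$. Its local primitives are therefore locally constant on that analytic set. Those vanishing on the set glue to a primitive $s$ on a neighborhood of it. By uniqueness, $s$ is odd under the involution.

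So $s^2$ descends to a holomorphic function $F$ on a neighborhood $U$ of $Z$, and
$$F|_Z=0,\qquad dF\otimes dF=4Fq. \tag{6}$$
The function $F$ is not constant on any open set.

### Step 2: a real first integral

Define
$$u=|\langle e_+,e_-\rangle|^2 .$$
This is independent of the factorization of $C$. We have
$$|C|^2=2|e_+|^2|e_-|^2+2u,\qquad |q|=|\nu|^2=|\Omega|^2\big(|e_+|^2|e_-|^2-u\big).$$
Therefore
$$4u=|C|^2-2|\Omega|^{-2}|q|. \tag{7}$$
In particular, $u$ is bounded.

**Lemma 2.** *The function $u$ is constant on the leaves in $M^\circ$.*

*Proof.* Choose coordinates $(s,x,y)$ with $ds=\nu$, $e_-x=0$ and $e_+y=0$. For a nowhere vanishing holomorphic function $\gamma$,
$$C=\gamma(\partial_x\otimes\partial_y+\partial_y\otimes\partial_x),\qquad \Omega=\gamma^{-1}ds\wedge dx\wedge dy .$$
Consequently
$$\theta_l\circ T=ds\wedge(g_{x\bar l}\,dx-g_{y\bar l}\,dy).$$
The $dx\wedge dy$ component of the first equation in (2) gives $\partial_xg_{y\bar l}-\partial_yg_{x\bar l}=0$. The second equation gives $\partial_xg_{y\bar l}+\partial_yg_{x\bar l}=0$. So
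$$\partial_xg_{y\bar l}=\partial_yg_{x\bar l}=0 .$$
Thus $g_{x\bar y}$ is holomorphic in $x$ and antiholomorphic in $y$. Hence $u=|\gamma|^2|g_{x\bar y}|^2$ satisfies $u_{x\bar x}\ge0$ and $u_{y\bar y}\ge0$.

Now consider
$$\Xi=\tfrac12\big(\Sigma+i\nu\wedge\bar\nu\wedge\omega\big)=i\,ds\wedge d\bar s\wedge\big(g_{x\bar x}\,i\,dx\wedge d\bar x+g_{y\bar y}\,i\,dy\wedge d\bar y\big).$$
This form is globally defined and bounded on $M^\circ$. It is closed by (5) and Step 1, and $i\partial\bar\partial u\wedge\Xi\ge0$. Lemma 1 gives $u_x=u_y=0$. $\square$

### Step 3: a zero of odd order forces compact leaves

Suppose, for a contradiction, that $q$ vanishes to odd order $k$ along a prime divisor $D$. Let $Z_0$ be the connected component of $F^{-1}(0)\subset U$ containing $D$.

**Lemma 3.** *$Z_0\subset Z$.*

The idea is that $u$ is smooth off $Z$, whereas (7) shows that it is not smooth across $D$.

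*Proof.* Suppose that $z'\in Z_0\setminus Z$. Near $z'$ we have $F=s^2$ with $s$ a coordinate. By Lemma 2, $u=v(s)$ there, for a smooth function $v$ on a disc.

Call a point $z$ with $F(z)\ne0$ *good* if $u(z)=v(s)$ for some square root $s$ of $F(z)$ in that disc. By Lemma 2, goodness is preserved along paths in the nonzero fibers of $F$.

We claim that every point of $Z_0$ has a neighborhood in which all points with $F\ne0$ are good. Take a log resolution of $F^{-1}(0)$. The preimage $Z_0'$ of $Z_0$ is connected. Let $\mathcal G\subset Z_0'$ be the set of points having such a neighborhood. It is open and nonempty.

To see that $\mathcal G$ is closed, take a polydisc centered at a limit point, in which $F=x_1^{m_1}\cdots x_r^{m_r}$. It contains a point $b\in\mathcal G$ at which exactly one of $x_1,\dots,x_r$ vanishes, say $x_1$.

Let $z$ be close to the center, with $F(z)\ne0$. Move its coordinates $x_2,x_3$ to those of $b$, without decreasing any $|x_j|$ for $2\le j\le r$. Adjust $x_1$ continuously to keep $F$ fixed. Then $|x_1|$ does not increase, so the path ends close to $b$. Hence $z$ is good. Thus $\mathcal G=Z_0'$, and the claim follows because the resolution is proper.

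At a general point of $D$, choose a coordinate $x$ with $F=x^m$. By (6), $m=k+2$, which is odd. Restrict to a transverse $x$-disc, and put
$$\mu(r)=\max_{|x|=r}|u-v(0)| .$$
The claim and the Taylor expansion of $v$ give, for some $c\ge0$,
$$\mu(r)=c\,r^{m/2}+O(r^m). \tag{8}$$

On the other hand, (7) gives
$$u-v(0)=A_1(x)-|x|^kA_2(x),$$
where $A_1,A_2$ are smooth and $A_2(0)>0$. The degree $k$ Taylor term of $A_1$ is an odd function of $x$, so it cannot cancel $A_2(0)|x|^k$. Therefore $\mu(r)\asymp r^j$ for some integer $j\le k$. This contradicts (8), because $m/2$ is not an integer and $j<m$. $\square$

In particular, $Z_0$ is compact. It has a relatively compact neighborhood $U_1\subset U$ whose closure meets $F^{-1}(0)$ only in $Z_0$. For small $t\neq0$, the components of $F^{-1}(t)\cap U_1$ are compact leaves. As $t\to0$ they approach $Z_0\subset Z$, so $|q|\to0$ uniformly on them.

### Step 4: the compact leaves give a contradiction

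We use the Jouanolou–Ghys theorem [Gh]. It says that a possibly singular holomorphic foliation of codimension one on a compact complex manifold, with infinitely many compact invariant hypersurfaces, has a nonconstant meromorphic first integral.

Here that first integral has no indeterminacy. Indeed, near each point there is a nonconstant holomorphic first integral, either $s$ or $F$. At an indeterminacy point, one of its level sets would contain infinitely many hypersurface germs.

Stein factorization now gives a holomorphic map $f:M\to B$ onto a compact curve, with connected fibers tangent to the foliation. Away from the critical values, $q$ is the pullback of a holomorphic quadratic differential. Remove the critical values and the finitely many zeros of this differential, and call the remaining set $B^\circ$.

Locally on $B^\circ$, take a coordinate $s$ with $\nu=ds$, and write $\Omega=ds\wedge\psi$. The form $\psi$ restricts to a nowhere vanishing holomorphic 2-form on each fiber $X_s$. By (5), $\omega$ restricts to a Kähler form on $X_s$. Define a function on $B^\circ$ by
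$$V=\int_{X_s}\psi\wedge\bar\psi=\int_{X_s}\frac{|\Omega|^2}{|q|}\,\frac{\omega^2}{2}.$$
Since $d\omega^2=0$, all fibers have the same volume. So $V$ is bounded below by a positive constant. By Step 3, it is unbounded above.

We show that $\log V$ is superharmonic, by Griffiths' period computation. Trivialize $H^2(X_s,\mathbb C)$ by the Gauss–Manin connection, and write a dot for the cup product. The class $[\psi]$ is holomorphic in $s$, spans $H^{2,0}$, and has square zero. Hence
$$\partial_s[\psi]=\lambda[\psi]+\alpha\quad\text{with }\alpha\in H^{1,1},\qquad \partial_s\partial_{\bar s}\log V=\frac{\alpha\cdot\bar\alpha}{V}.$$

If $X$ is a $(1,0)$-lift of $\partial_s$, then $\partial_s[\omega]$ is represented by $\iota_Xd\omega|_{X_s}$. This form has type $(1,1)$, because $\bar\partial\omega$ is divisible by $\bar\nu$. Differentiating $[\psi]\cdot[\omega]=0$ therefore gives $\alpha\cdot[\omega]=0$. By the Hodge index theorem, $\alpha\cdot\bar\alpha\le0$.

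Thus $\log V$ is superharmonic and bounded below on a compact curve minus finitely many points. It must be constant, which contradicts the unboundedness of $V$.

### Conclusion

The tensor $q$ vanishes to even order along every divisor. So the sign monodromy of $\nu$ is trivial around every divisorial component of $Z$, and it factors through $\pi_1(M)$. On the corresponding étale cover, $\nu$ is single-valued and bounded. It extends to a nonzero closed holomorphic 1-form. This proves Theorem C(2). $\square$

## 5. Proof of Theorem A

Let $M$ be a Calabi–Yau threefold with a non-Kähler CKL metric. Replace $M$ by its universal cover, which is compact.

Case (2) of Theorem C is impossible, since a closed holomorphic 1-form on $M$ is exact and hence zero. Case (3) is impossible by the theorem of Biswas and Dumitrescu [BD]: a compact complex manifold with a holomorphic Riemannian metric has infinite fundamental group.

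So case (1) holds, with $E=\mathbb C/\Lambda$ and $S=M/E$. Removing the finitely many exceptional orbits does not change $\pi_1(M)$. The homotopy sequence of the remaining principal bundle shows that $S_{\rm reg}$ is simply connected and that
$$H_2(S_{\rm reg},\mathbb Z)=\pi_2(S_{\rm reg})\longrightarrow\pi_1(E)=\Lambda \tag{9}$$
is onto. Up to sign, (9) is integration of the curvature $\sigma$. So $\Lambda$ is the period group of $\sigma$.

The minimal resolution of $S$ is simply connected and has trivial canonical bundle, so it is a K3 surface. Its period group has rank two, so its Picard number is 20.

By the slice theorem, a neighborhood of an exceptional orbit is $(\mathbb B\times E)/G_p$. The local holonomy is, up to sign, the inclusion of the stabilizer $G_p$ in $E$. Thus $S$ is admissible. Uniqueness of the bundle with connection gives $M\cong M_S$, and the metric is (1).

Conversely, let $S$ be admissible. The map (9) is onto by construction, so $M_S$ is simply connected. The form $\phi\wedge d\phi$ trivializes its canonical bundle. It admits no Kähler metric, because the holomorphic form $\phi$ is not closed.

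Let $e$ generate the $E$-action, with $\phi(e)=1$. For the metric (1) we have $\partial\omega=ia\,d\phi\wedge\bar\phi$. So $T=d\phi\otimes e$ is holomorphic, and the metric is CKL.

Finally, let $\eta$ be a holomorphic 1-form on $M_S$. Then $\eta(e)$ is constant, and $\eta-\eta(e)\phi$ descends to the compact Kähler orbifold $S$. There it is closed, and hence zero because $S_{\rm reg}$ is simply connected. So $M_S$ determines $\mathbb C\phi$. It therefore determines $S$, the leaf space of $\ker d\phi$. $\square$

## 6. Proof of Theorem B

The curvature operators of $B\times_fN$ commute with $J_B\oplus I$ for every parallel complex structure $I$ of $N$. So these metrics are GKL. We prove the converse. The use of a totally geodesic foliation below follows the flat case in [KYZ].

In this section, $D$ is the Levi-Civita connection and $R$ is its curvature. We use the normalization of [YZ], in which the torsion components are half of those above. For a unitary frame $e$ with coframe $\varphi$, write $De=\theta e+\bar\eta\,\bar e$. Here $\theta$ is a skew-Hermitian matrix of 1-forms and $\eta$ is a skew-symmetric one.

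By [YZ, §2 and Lemmas 2, 5, 7], a GKL metric satisfies
$$\eta_{ij}=\sum_k\overline{T^k_{ij}}\,\varphi_k,\qquad d\varphi=-{}^t\theta\wedge\varphi-{}^t\eta\wedge\bar\varphi, \tag{10}$$
$$d\eta=\eta\wedge\theta+\bar\theta\wedge\eta, \tag{11}$$
$$\nabla_kT^l_{ij}=\sum_r\big(T^l_{rj}T^r_{ik}-T^l_{ri}T^r_{jk}\big). \tag{12}$$
Moreover, the curvature matrix $\Theta=d\theta-\theta\wedge\theta-\bar\eta\wedge\eta$ has type $(1,1)$, with coefficients $R_{k\bar li\bar j}$.

**Step 1: the torsion algebra is Heisenberg.** Set $l=i$ in (12) and sum. Since the metric is balanced, this gives $\sum_{i,r}T^i_{rj}T^r_{ik}=0$. So the Killing form vanishes, and $C$ has rank at most one.

All double brackets then vanish, so (12) gives $\nabla^{1,0}T=0$. Equivalently, $\eta$ is a holomorphic section of $\Lambda^2TM\otimes T^*M$. Its zero set $Z$ is a proper analytic subset.

On $M\setminus Z$, choose $e_3$ in the center of the torsion algebra. The only nonzero entries of $\eta$ are then
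$$\eta_{12}=-\eta_{21}=\beta=a\varphi_3 .$$
Put $u=|a|^2$. This is a constant multiple of $|T|^2$, so it is smooth on $M$. Put $h=1/u$ on $M\setminus Z$.

**Step 2: a foliation with Ricci-flat leaves.** From now on, $i,j,k\in\{1,2\}$. The $(i,3)$ and $(1,2)$ entries of (11) give
$$\theta_{i3}=b_i\varphi_3,\qquad d\beta=-(\theta_{11}+\theta_{22})\wedge\beta \tag{13}$$
for some functions $b_i$. Put $b=\sum b_i\varphi_i$. By (10),
$$d\varphi_3=(b-\theta_{33})\wedge\varphi_3 .$$

The real distribution $\mathcal W=\{\varphi_3=0\}$ is therefore integrable. Since $\theta_{i3}$ and $\eta$ vanish on it, its leaves are totally geodesic and Kähler. Differentiating the second equation of (13) gives $d(\theta_{11}+\theta_{22})\wedge\varphi_3=0$. So the leaves are Ricci-flat.

The form $\theta_{11}+\theta_{22}$ is imaginary, so $i\beta\wedge\bar\beta=u\,i\varphi_3\wedge\bar\varphi_3$ is closed. This means that $b=\partial\log h$ on each leaf. We also compute
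$$\Theta_{i3}=\Big(db_i-\sum_j\theta_{ij}b_j+b_i\,b\Big)\wedge\varphi_3 .$$

Write commas for covariant derivatives on the leaves. The $(2,0)$-part of this formula gives $b_{i,k}+b_ib_k=0$, that is, $h_{,ik}=0$. The $(1,1)$-part shows that each $b_{i,\bar k}$ is a curvature component up to sign. So $b_{i,\bar k}$ is bounded on $M\setminus Z$.

Let $\Delta$ be the leafwise complex Laplacian, and put $\lambda=\Delta h$. Since $h_{,ik}=0$ and the leaves are Ricci-flat, commuting derivatives shows that $\lambda$ is constant on each leaf. Furthermore,
$$\lambda u-|b|^2=\Delta\log h=\sum_ib_{i,\bar i}\quad\text{is bounded.} \tag{14}$$

**Step 3: $b=0$.** The form $\Xi=i\beta\wedge\bar\beta\wedge\omega$ is bounded and semipositive. It is closed, because $i\beta\wedge\bar\beta$ is closed and the leaves are Kähler. With $dV=\omega^3/6$, every smooth function $w$ satisfies $i\partial\bar\partial w\wedge\Xi=u\,\Delta w\,dV$.

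Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\zeta\in C_c^\infty(\mathbb R)$. Since $\lambda$ is constant on leaves, Stokes' theorem gives
$$\int\zeta(\lambda)\,\chi(u/\varepsilon)\,\lambda u\,dV=\int\zeta(\lambda)\,\frac u\varepsilon\,\chi'(u/\varepsilon)\,|b|^2\,dV .$$

By (14), $|b|$ is bounded where $\zeta(\lambda)\ne0$. So the integrand on the right is bounded uniformly in $\varepsilon$. It is supported in $\{\varepsilon\le u\le2\varepsilon\}$, whose volume tends to zero. Hence $\int\zeta(\lambda)\lambda u\,dV=0$ for every $\zeta$, and therefore $\lambda\equiv0$.

Now $\Delta u=2u|b|^2\ge0$. Lemma 1 shows that $u$ is constant on leaves, so $b=0$.

**Step 4: splitting.** By (13), the orthogonal projection onto $\mathcal W$ is $D$-parallel on $M\setminus Z$. It is bounded, so the cutoffs of Lemma 1 show that it is parallel on $M$ in the sense of distributions. It therefore extends to a smooth parallel tensor.

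De Rham's theorem splits the universal cover as $B\times N$, with $J$-invariant factors of real dimensions two and four. The structure $J$ is parallel along $N$. So it has the form $J_B\oplus f(z)$, where each $f(z)$ is a parallel orthogonal complex structure on $N$.

The map $f$ is nonconstant, since the metric is not Kähler. Thus $N$ has two independent parallel self-dual 2-forms, and is hyperkähler. The integrability condition $D_{JX}J=JD_XJ$ says exactly that $f:B\to\mathbb P^1$ is holomorphic.

The deck group acts cocompactly on the complete, simply connected, Ricci-flat manifold $N$. By the Cheeger–Gromoll splitting theorem, $N$ is $\mathbb R^4$ or is compact. In the latter case it is a K3 surface.

Finally, suppose that $\pi_1(M)$ is finite. Then $B=\mathbb P^1$. On a curve $B\times\{x\}$, the tensor $\eta$ is a nonzero holomorphic section of $K_B\otimes\det\mathcal W^{1,0}$. Hence $\det\mathcal W^{1,0}$ has degree at least two there, and the anticanonical bundle has degree at least four. So $K_M$ is not trivial. $\square$

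## 7. Beyond the Calabi–Yau case

Our proof shows that $C$ is parallel on every CKL Calabi–Yau threefold. This fails when the fundamental group is infinite.

**Proposition 4.** *Let $\Gamma\subset G=SL_2(\mathbb C)$ be a torsion-free cocompact lattice with $b_1(\Gamma)>0$. Then $\Gamma\backslash G$ carries CKL metrics with $\nabla C\ne0$.*

Such lattices exist by [Mi].

*Proof.* Choose left-invariant holomorphic fields with $[e_i,e_j]=\epsilon_{ijk}e_k$, such that the fields $e_j+\bar e_j$ generate $SU(2)$. The operator $Q=\sum e_j^2$ commutes with all left-invariant fields. Put
$$L_j=e_je_3+[e_j,e_3]+\delta_{j3}.$$
The commutation relations give
$$\sum_{i,j}\epsilon_{mij}\,e_iL_j=\delta_{m3}\,Q. \tag{15}$$

A nonzero harmonic 1-form on $\Gamma\backslash G/SU(2)$ lifts to $dH$ on $G$, where $H$ is real, $SU(2)$-invariant and satisfies $QH=0$. The left-invariant derivatives of $H$ descend to $\Gamma\backslash G$. They are not all constant, since $G$ has no nonzero closed invariant 1-form. We thus obtain a real function $v\neq0$ on $\Gamma\backslash G$ with mean zero and $Qv=0$.

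For small $\varepsilon\ne0$, define a metric by
$$\langle e_j,e_k\rangle=g_{j\bar k}=\delta_{jk}+\varepsilon L_j\bar L_kv .$$
By (15), $e_ig_{j\bar k}=e_jg_{i\bar k}$. So $T(e_i,e_j)=-[e_i,e_j]$ is holomorphic, and the metric is CKL.

Suppose that $\nabla C=0$. Then $\nabla$ and the connection making the $e_j$ parallel have the same torsion and preserve the same nondegenerate symmetric tensor. They therefore coincide, so $g_{3\bar3}$ is constant.

Since $v$ has mean zero, this gives $(e_3^2+1)(\bar e_3^2+1)v=0$. Pairing with $v$ gives $(e_3^2+1)v=0$. Hence $v$ lies in a finite-dimensional space invariant under the noncompact group $\exp(\mathbb Ce_3)$. By the Howe–Moore theorem, this group acts mixingly on $\Gamma\backslash G$. So $v=0$, a contradiction. $\square$
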